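\documentclass[11pt]{article}
\usepackage{a4,parskip,amsmath,amssymb,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\centerline{\bf\Large The efficiency bound for a regression coefficient}
\vskip .05in
\centerline{\bf\Large in star-shaped models}
\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf MSC 2020 subject classifications:} Primary 62J07; secondary 62C20, 62F12.\\
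{\bf Keywords and phrases:} asymptotic efficiency, debiasing, information inequality, least favourable prior, posterior covariance, sparsity.

{\bf Abstract.} We study the estimation of one coefficient in a linear model of arbitrary dimension with standard Gaussian noise. The model for the coefficients is any star-shaped set. The design is fixed, or random with known or unknown law. We determine exactly which asymptotic variances can be reached by estimators whose bias, given the design, is negligible. The bound is the worst case over priors of a ridge-type expression in the posterior covariance matrix. Whenever it is finite it is attained by a debiased estimator, which is uniformly asymptotically normal given the design. No convexity, sparsity or eigenvalue condition is used. For $\ell_r$-models and well-conditioned Gaussian designs we evaluate the bound, both for known and for unknown covariance. When $r<1$ it can exceed the Cram\'er--Rao bound of van de Geer, which is therefore not attainable in general.

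\section{Introduction}

Consider the linear model
$$Y=X\beta+\epsilon,$$
where $X\in\R^{n\times p}$, and $\epsilon\sim\cN(0,I_n)$ is independent of $X$. We know that $\beta$ lies in a set $\cB\subset\R^p$. We want to estimate $a^T\beta$ for a given vector $a$, the main case being the first unit vector $a={\rm e}_1$.

Suppose for the moment that the rows of $X$ are i.i.d.\ $\cN(0,\Sigma)$, and let $\Theta:=\Sigma^{-1}$. The usual debiased Lasso for $\beta_1$ has asymptotic variance $\Theta_{1,1}$. \cite{vdG19} discovered that one can do better if $\beta$ is sparse and the first column of $\Theta$ is not. She gave a Cram\'er--Rao lower bound and attained it for specially constructed matrices $\Sigma$. She also formulated the general problem: given a model $\cB$, find an efficient estimator, if possible for all $\Sigma$.

We solve this problem for all star-shaped models and all designs, within the class of estimators that are asymptotically unbiased given $X$. Put $\hat\Sigma:=X^TX/n$. For a prior $\pi$, let $\Gamma_\pi$ be the posterior covariance matrix of $\beta$. We show that the smallest worst-case asymptotic variance is
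\begin{equation}\label{Vstar}
V^*:=\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup_\pi\ \EE_\pi\, a^T\Bigl(\hat\Sigma+(Mn\Gamma_\pi)^{-1}\Bigr)^{-1}a .
\end{equation}
(Singular $\Gamma_\pi$ are covered by (\ref{VM}) below.) Root-$n$ estimation in this class is possible if and only if $V^*<\infty$. In that case $V^*$ is attained by an estimator of the debiased form. Theorem \ref{main} says more: it characterizes attainable variances that are allowed to depend on the unknown design law, or on the support of $\beta$.

\subsection{Debiased estimators and earlier work}

A debiased estimator corrects an initial estimator $\hat\beta$ in a direction $\tilde\Theta\in\R^p$:
\begin{equation}\label{debiased}
\hat b=a^T\hat\beta+\tilde\Theta^TX^T(Y-X\hat\beta)/n .
\end{equation}
It goes back to \cite{ZZ14}, \cite{vdGBRD14} and \cite{JM14}. The sparsity it requires was studied by \cite{CG17}, \cite{JM18} and \cite{BZ22}. The last paper reaches $\Theta_{1,1}$ for known, well-conditioned $\Sigma$ when $s\log(p/s)=o(n)$. This variance is optimal if one asks for regularity in the direction $\Theta{\rm e}_1$, which may lead out of the model. Bounds that use only directions inside the model are due to \cite{JvdG18} and \cite{vdG19}. Debiased posteriors that mimic the usual debiased Lasso appear in \cite{CFL25}.

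For convex $\cB$ and fixed design there is a complete theory based on affine estimators; see \cite{D94} and \cite{AKK20}. For non-convex sets affine estimators can fail badly (\cite{CL04}). Duality between estimators and pairs of mixtures was used by \cite{DL91} and \cite{PW19} to obtain rates of convergence. Rates for linear functionals of sparse vectors are in \cite{CCT17} and \cite{XH25,XH26}. These works show that about $s^2$ coordinates of the functional matter, and our closed forms agree with this. Rates, however, cannot distinguish $\Theta_{1,1}$ from a smaller constant.

Several of our tools are classical. Mixtures entered the information inequality with \cite{K52}. The link between asymptotic linearity and estimating the influence function on an independent sample is due to \cite{Kl87}. Splitting a Gaussian observation by adding noise is used for example in \cite{N00}. To our knowledge the bound (\ref{Vstar}), and the fact that debiasing always attains it, are new.

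\subsection{The Cram\'er--Rao bound}\label{CR.section}

The lower bound in Proposition 1.1 of \cite{vdG19} is the supremum of
\begin{equation}\label{CR}
h_1^2/h^T\Sigma h
\end{equation}
over directions $h$ with $\beta+h/\sqrt n\in\cB$, with $h^T\Sigma h$ bounded and $|h_1|$ bounded away from zero. Her models are
\begin{equation}\label{lr}
\cB=\{b:\ \|b\|_r^r\le s^{(2-r)/2}\},\qquad 0\le r\le1,
\end{equation}
where $\|b\|_0^0$ counts the non-zero entries. Write $\bar s:=n^{r/2}s^{(2-r)/2}$. For these models (\ref{CR}) leads to a regression of the first covariate on the others, with coefficients $\gamma$ restricted by $\|\gamma\|_r^r={\mathcal O}(\bar s)$.

We find that the correct restriction is $\|\gamma\|_1={\mathcal O}(\bar s)$, for every $r$. The reason is that a random sparse perturbation of $\beta$ can be indistinguishable from its mean, and the mean need not be sparse.

\subsection{Notation and definitions}

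All objects may depend on $n$. The law $Q$ of $X$ belongs to a class $\cQ$, and $\vartheta:=(\beta,Q)$. We write $\rho\vartheta:=(\rho\beta,Q)$. ``Uniformly'' means uniformly in $\vartheta\in\cB\times\cQ$. We make two standing assumptions:
\begin{itemize}
\item $\cB$ is star-shaped, that is, $\rho\cB\subset\cB$ for $0\le\rho\le1$;
\item $\cQ$ is dominated by a $\sigma$-finite Borel measure.
\end{itemize}
The first holds for (\ref{lr}), for all cones, and for all convex sets containing $0$. The second holds for a fixed design, for any known design law, and for any class of non-singular Gaussian designs.

For a square-integrable estimator $T$, define
$$B^2_\vartheta(T):=n\,\EE_\vartheta\bigl(\EE_\vartheta[T|X]-a^T\beta\bigr)^2,\qquad S_\vartheta^2(T):=n\,\EE_\vartheta\var_\vartheta(T|X).$$
Their sum is $n$ times the mean squared error. Averaging out any auxiliary randomization leaves $B$ unchanged and does not increase $S$.

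\begin{definition}
A variance function is a map $v:\cB\times\cQ\to[0,\infty)$, bounded uniformly in $n$, such that $v(\rho\vartheta)\le v(\vartheta)$ for $0<\rho\le1$. It is attainable if some estimator $T$ satisfies, uniformly,
$$B_\vartheta(T)=o(1),\qquad S^2_\vartheta(T)\le v(\vartheta)+o(1).$$
\end{definition}

For a fixed design, $B=o(1)$ is ordinary asymptotic unbiasedness. For a random design it expresses that the leading term of the error is centred given $X$, as is the leading term $\tilde\Theta^TX^T\epsilon/n$ of the debiased Lasso.

Priors are finitely supported probability measures on $\cB\times\cQ$, unless stated otherwise. The symbol $\|\cdot\|$ denotes the Euclidean norm. We put $\clip_t(x):=\max(-t,\min(x,t))$ and $\eta_t(x):=x-\clip_t(x)$, and apply these to vectors coordinatewise. The constant $C$ may change from line to line.

\subsection{Organization of the paper}

Section \ref{general.section} contains the main theorem. Sections \ref{known.section} and \ref{unknown.section} evaluate the bound for Gaussian designs with $\Sigma$ known and unknown; see Table \ref{summary}. Section \ref{conclusion.section} concludes. The proofs are in Section \ref{proofs.section}, and two probability lemmas are in Section \ref{prob.section}.

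\begin{table}[!htbp]
\centering
\begin{tabular}{l|l|l|l}
model & design & bound & result\\ \hline
star-shaped & arbitrary & (\ref{Vstar}) & Theorem \ref{main}\\
separable & $\Sigma$ known & projection on the set $MK$ & Theorem \ref{known}\\
$\ell_r$, $r\le1$ & $\Sigma$ known & projection on an $\ell_1$-ball & Example \ref{lr.ex}\\
$\ell_r$, $r<1$ & $\Sigma$ unknown & projection on an $\ell_1$-ball & Theorem \ref{unknown}\\
low rank & $\Sigma=I$ & as without rank constraint & Example \ref{rank.ex}
\end{tabular}
\caption{The efficiency bounds obtained in this paper.}\label{summary}
\end{table}

\section{The general case}\label{general.section}

We first explain where (\ref{Vstar}) comes from. Suppose we had an independent second response vector $Y'$ for the same design. We could use $(X,Y)$ to choose weights $w\in\R^n$ and an intercept $c\in\R$, and estimate $\sqrt n\,a^T\beta$ by $c+w^TY'$. Given $(X,Y)$, this has variance $\|w\|^2$ and bias $c+w^TX\beta-\sqrt n\,a^T\beta$.

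We call a measurable map $(X,Y)\mapsto(w,c)$ a {\em rule}. For a price $M>0$ on the bias, its risk is
$$\cR_M(\vartheta;w,c):=\EE_\vartheta\Bigl[\|w\|^2+M\bigl(c+w^TX\beta-\sqrt n\,a^T\beta\bigr)^2\Bigr].$$
For a prior $\pi$, let $\hat\beta_\pi$ and $\Gamma_\pi$ be the posterior mean and covariance of $\beta$ given $(X,Y)$. Define
\begin{equation}\label{VM}
\tilde\Theta_\pi:=(I+Mn\Gamma_\pi\hat\Sigma)^{-1}Mn\Gamma_\pi a,\qquad V_M(\pi):=\EE_\pi\,a^T\tilde\Theta_\pi .
\end{equation}
If $\Gamma_\pi$ is invertible, $V_M(\pi)$ is the expectation appearing in (\ref{Vstar}).

\begin{lemma}\label{bayes}
The smallest $\pi$-average risk of a rule is $V_M(\pi)$. It is attained by $w=X\tilde\Theta_\pi/\sqrt n$ and $c=\sqrt n(a-\hat\Sigma\tilde\Theta_\pi)^T\hat\beta_\pi$. In particular $V_M(\pi)$ is non-decreasing in $M$.
\end{lemma}

Thus the Bayes rule is (\ref{debiased}), with the posterior mean as initial estimator and a direction regularized by the posterior covariance. The key step is that {\em every} nearly unbiased estimator gives rise to a rule of nearly the same variance. This yields a finite-sample information inequality.

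\begin{proposition}\label{inequality}
For every estimator $T$, every prior $\pi$, and all $M>0$ and $0<\rho\le1/2$,
$$V_M(\pi)\le\sum_\vartheta\pi(\vartheta)\Bigl\{(1+M\rho^2)\,S^2_{\rho\vartheta}(T)+\frac{M}{\rho^2}\,B^2_{\rho\vartheta}(T)\Bigr\}.$$
\end{proposition}

Conversely, a second response vector can be manufactured at almost no cost. With an independent $\xi\sim\cN(0,I_n)$ and $0<\rho<1$, put
$$Y_I:=\rho Y+\sqrt{1-\rho^2}\,\xi,\qquad Y_{II}:=Y-\frac{\rho}{\sqrt{1-\rho^2}}\,\xi .$$
Then $(X,Y_I)$ follows the model with parameter $\rho\vartheta$. Moreover $\epsilon_{II}:=Y_{II}-X\beta$ is $\cN(0,I_n/(1-\rho^2))$ and independent of $(X,Y_I)$.

\begin{theorem}\label{main}
For a variance function $v$ the following are equivalent.

(i) $v$ is attainable.

(ii) For every fixed $M>0$,
$$\limsup_{n\to\infty}\ \sup_\pi\bigl\{V_M(\pi)-\EE_\pi v\bigr\}\le0 .$$

(iii) There are $\rho=\rho_n\to0$ and functions $\hat\beta,\tilde\Theta$ of $(X,Y_I)$ such that the debiased estimator $\hat b:=a^T\hat\beta+\tilde\Theta^TX^T(Y_{II}-X\hat\beta)/n$ satisfies, uniformly,
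$$n\,\EE_\vartheta\bigl(\hat b-a^T\beta-\tilde\Theta^TX^T\epsilon_{II}/n\bigr)^2\to0,\qquad\EE_\vartheta\,\tilde\Theta^T\hat\Sigma\tilde\Theta\le v(\vartheta)+o(1).$$

(iv) There are a non-randomized estimator $T$, smooth in $Y$, and vectors $g=g_\vartheta(X)\in\R^n$ such that, uniformly, $\EE_\vartheta\|g\|^2\le v(\vartheta)+o(1)$ and
$$\EE_\vartheta\bigl(\sqrt n(T-a^T\beta)-g^T\epsilon\bigr)^2\to0,\qquad\EE_\vartheta\|\sqrt n\,\nabla_YT-g\|^2\to0 .$$
\end{theorem}

Taking $v$ constant gives the statement announced in the introduction.

\begin{corollary}
If $\sup_\vartheta B_\vartheta(T)\to0$, then $\limsup_n\sup_\vartheta S_\vartheta^2(T)\ge V^*$. If $V^*<\infty$, then equality holds for a debiased estimator.
\end{corollary}

\begin{remark}
In (iv), $g^T\epsilon$ is exactly $\cN(0,\|g\|^2)$ given $X$, and $\|\nabla_YT\|$ serves as a standard error. If $\delta_n\to0$ slowly enough, the interval
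$$T\pm z_{1-\alpha/2}\bigl(\|\nabla_YT\|+\delta_n/\sqrt n\bigr)$$
has coverage at least $1-\alpha-o(1)$, uniformly over the whole model. The term $\delta_n$ is only needed when $\|g\|$ can be close to zero.
\end{remark}

\begin{remark}\label{lfp}
Let $\cB$ be compact, $\cQ=\{Q\}$ and $v$ constant. Then for each $M$ there is a Borel prior $\pi$ maximizing $V_M$. In (iii) one may take $M=M_n\to\infty$ slowly, $\rho=M^{-1/4}$, and
$$\hat\beta=\hat\beta_\pi(X,Y_I)/\rho,\qquad\tilde\Theta=\tilde\Theta_\pi(X,Y_I).$$
So the efficient estimator is the debiased posterior mean of a least favourable prior.
\end{remark}

The bound also applies when asymptotic normality replaces the moment conditions.

\begin{proposition}\label{normal}
Let $v$ be a variance function and $T$ a statistic. Suppose that the bounded Lipschitz distance between the conditional law of $\sqrt n(T-a^T\beta)$ given $X$ and $\cN(0,\sigma_\vartheta^2(X))$ tends to zero in probability, uniformly, where $\EE_\vartheta\sigma^2_\vartheta(X)\le v(\vartheta)$. Assume either that the design is fixed, or that some $T_0$ has $\sup_\vartheta n^2\EE_\vartheta(T_0-a^T\beta)^4={\mathcal O}(1)$. Then $v$ is attainable.
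\end{proposition}

\section{The case $\Sigma$ known}\label{known.section}

In this section and the next, $\|a\|=1$ and the rows of $X$ are i.i.d.\ $\cN(0,\Sigma)$. The eigenvalues of $\Sigma$ lie in $[1/\Lambda,\Lambda]$ for a fixed $\Lambda$. Nothing else is assumed about $\Sigma$ or $\Theta$.

The lower bounds here hold for a larger class of estimators, namely all $T$ with
\begin{equation}\label{uncond}
\sup_{\beta\in\cB}\sqrt n\,|\EE_\beta T-a^T\beta|\to0 .
\end{equation}
They come from replacing the direction $h$ in (\ref{CR}) by the mean of a random direction.

\begin{proposition}\label{random}
Let $h\in\R^p$ be a finitely supported random vector with mean $u$, and let $h'$ be an independent copy. Suppose that for a constant $A$ and numbers $0\le\ell=o(n)$,
$$\PP\bigl(\pm h/(A\sqrt n)\in\cB\bigr)\to1,\qquad\EE\exp(h^Th'/A)\le A,\qquad h^T\Sigma h=\ell+o_\PP(\sqrt n).$$
Then every $T$ satisfying (\ref{uncond}) has
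$$\sup_{\beta\in\cB}n\,\var_\beta(T)\ge2a^Tu-u^T\Sigma u-o(1).$$
\end{proposition}

\begin{remark}\label{clip.remark}
The same bound holds for the largest limiting variance of an estimator that has centred normal limits uniformly over $\cB$. To see this, restrict the model to $\sqrt n|a^T\beta|\le L_n$ and clip $\sqrt nT$ at $\pm2L_n$, with $L_n\to\infty$ slowly.
\end{remark}

We now consider separable models
$$\cB=\Bigl\{b:\ \sum_{j=1}^p\phi_j(\sqrt n|b_j|)\le1\Bigr\},$$
where each $\phi_j$ is non-decreasing and $\phi_j(0)=0$. Let $K$ be the closed convex hull of $\sqrt n\,\cB\cap[-1,1]^p$. In words, we cut off the model at the noise level and then convexify. Define
$$W(\Sigma,MK):=\max_{u\in MK}\{2a^Tu-u^T\Sigma u\}.$$
Let $u$ be the maximizer, which is the $\Sigma$-projection of $\Theta a$ on $MK$, and let $d:=a-\Sigma u$.

Take $n$ even and split the rows into halves $(X^{(1)},Y^{(1)})$ and $(X^{(2)},Y^{(2)})$. With $\hat\beta^{(1)}$ computed from the first half, put
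$$Z:=2\Theta X^{(2)T}(Y^{(2)}-X^{(2)}\hat\beta^{(1)})/\sqrt n,\qquad
\hat b^{(2)}:=a^T\hat\beta^{(1)}+\bigl\{u^T\Sigma Z+d^T\eta_{\sqrt M}(Z)\bigr\}/\sqrt n .$$
Define $\hat b^{(1)}$ symmetrically, and let $\hat b$ be the average of the two. Without the thresholded term this is the sample splitting estimator of \cite{vdG19}, with direction $u$.

\begin{theorem}\label{known}
Assume $\max_j\phi_j(1)\to0$ and $\max_{\xi\in K}\|\xi\|^2=o(n)$.

a) For each fixed $M$, every $T$ satisfying (\ref{uncond}) has
$$\sup_{\beta\in\cB}n\,\var_\beta(T)\ge W(\Sigma,MK)-o(1).$$

b) Suppose that the initial estimator takes values in $\cB$ and satisfies $\sup_\beta\EE_\beta\|\hat\beta^{(1)}-\beta\|^2\to0$. Then for any $M=M_n\to\infty$,
$$\sup_{\beta\in\cB}n\,\EE_\beta\bigl(\hat b-a^T\beta-u^TX^T\epsilon/n\bigr)^2\to0,\qquad u^T\Sigma u\le W(\Sigma,MK).$$
In this case $V^*=\lim_{M\to\infty}\limsup_nW(\Sigma,MK)$.
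\end{theorem}

\begin{example}\label{lr.ex}
Take model (\ref{lr}) with $s\to\infty$ and $s\log p=o(n)$. The conditions of Theorem \ref{known} hold (see Section \ref{proofs.known}), and $MK$ may be replaced by an $\ell_1$-ball. That is, $V^*=\lim_M\limsup_nW_M(\Sigma)$, where
\begin{equation}\label{WM}
W_M(\Sigma):=\max_{\|u\|_1\le M\bar s}\{2a^Tu-u^T\Sigma u\}.
\end{equation}
For $a={\rm e}_1$, writing $({\bf x}_1,{\bf x}_{-1})$ for a row of $X$,
\begin{equation}\label{closed}
V^*=\lim_{M\to\infty}\limsup_{n\to\infty}\Bigl(\min_{\|\gamma\|_1\le M\bar s}\EE({\bf x}_1-{\bf x}_{-1}\gamma)^2\Bigr)^{-1}.
\end{equation}
No logarithmic factor appears.
\end{example}

\begin{example}\label{gap.ex}
In Example \ref{lr.ex} let $r<1$ and $N:=\lceil\bar s^2\rceil<p$, and fix $0<\kappa<1$. Let $\Sigma$ be the identity matrix, except that $\Sigma_{1,j}=\Sigma_{j,1}=\kappa/\sqrt N$ for $2\le j\le N+1$. The regression coefficients of ${\bf x}_1$ on ${\bf x}_{-1}$ have $\ell_1$-norm at most $2\bar s$. Hence $V^*=\Theta_{1,1}=1/(1-\kappa^2)$.

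On the other hand, a direction allowed in (\ref{CR}) has $\|h\|_r^r\le2\bar s$ and $\|h\|={\mathcal O}(1)$. H\"older's inequality gives
\begin{equation}\label{holder}
\|h\|_1\le(\|h\|_r^r)^{1/(2-r)}\,\|h\|^{2(1-r)/(2-r)},
\end{equation}
so $\|h\|_1=o(\sqrt N)$ and $h^T\Sigma h\ge h_1^2-o(1)$. The Cram\'er--Rao bound is therefore at most $1+o(1)$ at every $\beta$. By Remark \ref{clip.remark}, no estimator attains it with a centred normal limit uniformly over the model.
\end{example}

\begin{example}\label{rank.ex}
Let $\Sigma=I$, and let $\cB$ consist of the $p_1\times p_2$ matrices with rank at most $k$ and Frobenius norm at most one. Assume $k\ge1$ and $k(p_1+p_2)=o(n)$. Then $V^*=1$ for {\em every} $a$, which is the variance $a^T\Theta a$ of the usual debiased estimator. So the rank constraint brings no gain, even when $k=1$. In contrast, the single-direction bound is at most the sum of the $2k$ largest squared singular values of $a$, and this can tend to zero.
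\end{example}

\section{The case $\Sigma$ unknown}\label{unknown.section}

The dual form (ii) of Theorem \ref{main} makes it possible to prove adaptation to $\Sigma$ without estimating $\Theta$. For a matrix $x\in\R^{n\times p}$, let $\bar V_M(x)$ be the value of $\sup_\pi V_M(\pi)$ for the fixed design $x$.

\begin{lemma}\label{oracle}
For every class $\cQ$ and every prior, $V_M(\pi)\le\EE_\pi\bar V_M(X)$. Moreover $\bar V_M(x)$ is at most the maximal risk over $\cB$ of any rule, randomized or not, for the fixed design $x$.
\end{lemma}

Thus a rule that {\em uses} the true $\Sigma$ is enough, provided it works for all $\beta$ simultaneously at a typical design matrix. We obtain the following result under the sparsity condition of \cite{vdG19}.

\begin{theorem}\label{unknown}
Consider model (\ref{lr}) with $0\le r<1$, $p\ge n$, $s\to\infty$ and $s\log p=o(n^{(1-r)/(2-r)})$. Let $\cQ$ consist of all Gaussian designs whose covariance has eigenvalues in $[1/\Lambda,\Lambda]$. A variance function $v=v(\Sigma)$ is attainable if and only if, for every fixed $M$,
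$$\limsup_{n\to\infty}\ \sup_\Sigma\{W_M(\Sigma)-v(\Sigma)\}\le0 .$$
In particular, for any $M_n\to\infty$, a single debiased estimator attains $W_{M_n}(\Sigma)$ for all $\Sigma$ simultaneously.
\end{theorem}

In this sparsity range, not knowing $\Sigma$ costs nothing, however dense $\Theta a$ may be.

\section{Conclusion}\label{conclusion.section}

In a star-shaped model, the debiased form (\ref{debiased}) loses nothing among estimators that are asymptotically unbiased given the design. The efficiency bound is determined by the uncertainty that remains after seeing the data, as measured by the posterior covariance of a least favourable prior. Single directions in the model do not suffice to compute it.

The results have limitations. The noise is Gaussian with known variance. For random designs the general lower bound concerns conditionally centred estimators; we removed this restriction only in the settings of Sections \ref{known.section} and \ref{unknown.section}. The estimators of Theorems \ref{main} and \ref{unknown} come from a minimax argument, and we make no claim about computing them. The estimator of Theorem \ref{known} is explicit, given the initial estimator.

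\section{Proofs}\label{proofs.section}

\subsection{Proofs for Section \ref{general.section}}

{\bf Proof of Lemma \ref{bayes}.} Projecting $w$ on the column space of $X$ does not increase the loss. So let $w=Xu/\sqrt n$. The bias term is then $c-\sqrt n(a-\hat\Sigma u)^T\beta$, and the best $c$ is $\sqrt n(a-\hat\Sigma u)^T\hat\beta_\pi$. With $D:=Mn\Gamma_\pi$, the posterior expected loss becomes
$$u^T\hat\Sigma u+(a-\hat\Sigma u)^TD(a-\hat\Sigma u).$$
This convex function is stationary when $u=D(a-\hat\Sigma u)$, that is, at $u=\tilde\Theta_\pi$. The inverse in (\ref{VM}) exists because $D\hat\Sigma$ has non-negative eigenvalues. The minimal value is $u^T\hat\Sigma u+u^T(a-\hat\Sigma u)=a^Tu$. \qed

{\bf Proof of Proposition \ref{inequality}.} We may assume that $T$ is non-randomized. Define, with the expectation taken over $\xi\sim\cN(0,I_n)$ only,
\begin{equation}\label{G}
G(y):=\frac{\sqrt n}{\rho}\,\EE\,T\bigl(X,\rho y+\sqrt{1-\rho^2}\,\xi\bigr),\qquad y\in\R^n .
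\end{equation}
Since $0\in\cB$, the function $T(X,\cdot)$ is square-integrable under $\cN(0,I_n)$ for almost all $X$, under every $Q$. For such $X$ the function $G$ is finite and smooth, because the Gaussian kernel in (\ref{G}) has variance less than one. For other $X$ put $G=0$. Consider the rule
$$w:=\nabla G(Y),\qquad c:=G(Y)-Y^T\nabla G(Y)+\Delta G(Y),$$
where $\Delta$ is the Laplacian.

Fix $\vartheta$ and condition on $X$. Expand into Hermite components,
$$\sqrt n\,T(X,\rho X\beta+z)=\sum_{k\ge0}F_k(z),$$
where $F_k$ has degree $k$, and put $f_k:=\EE F_k(\epsilon)^2$. Then
$$F_0=\sqrt n\,\EE_{\rho\vartheta}[T|X],\qquad\sum_{k\ge1}f_k=n\,\var_{\rho\vartheta}(T|X).$$
Mehler's formula gives
\begin{equation}\label{mehler}
G(X\beta+z)=\sum_{k\ge0}\rho^{k-1}F_k(z).
\end{equation}
We recall that $z^T\nabla F_k-\Delta F_k=kF_k$, that the $\nabla F_k$ are orthogonal, and that $\EE\|\nabla F_k(\epsilon)\|^2=kf_k$. The geometric factors in (\ref{mehler}) justify termwise differentiation in $L_2$. Since $\rho\le1/2$,
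$$\EE\bigl[\|w\|^2\,\big|\,X\bigr]=\sum_{k\ge1}k\rho^{2k-2}f_k\le\sum_{k\ge1}f_k .$$
Next, $c+w^TX\beta=G(Y)-\epsilon^T\nabla G(Y)+\Delta G(Y)$. The component of degree one cancels in this expression, so
$$c+w^TX\beta-\sqrt n\,a^T\beta=\frac{F_0-\sqrt n\,a^T\rho\beta}{\rho}-\sum_{k\ge2}(k-1)\rho^{k-1}F_k(\epsilon).$$
The terms on the right are orthogonal, and $(k-1)\rho^{k-1}\le\rho$ for $k\ge2$. Taking expectations over $X$ gives
$$\cR_M(\vartheta;w,c)\le(1+M\rho^2)S^2_{\rho\vartheta}(T)+M\rho^{-2}B^2_{\rho\vartheta}(T).$$
Average over $\pi$ and apply Lemma \ref{bayes}. \qed

The next lemma is a minimax theorem. We include a proof because $\cB$ need not be compact.

\begin{lemma}\label{minimax}
Fix $n$ and $M$, and suppose that $\gamma:=\sup_\pi\{V_M(\pi)-\EE_\pi v\}<\infty$. Then some rule satisfies $\cR_M(\vartheta;w,c)\le v(\vartheta)+\gamma$ for all $\vartheta$.
\end{lemma}

{\bf Proof.} Write $\delta=(w,c)$. Let $\mathcal D$ be the convex class of bounded rules that vanish when $\|X\|$ is large. These rules have finite risk everywhere. Truncating the Bayes rule and using dominated convergence shows that the infimum over $\mathcal D$ of the $\pi$-average risk is still $V_M(\pi)$.

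Let $q$ denote the density of $Q$. The parameter set is separable for the metric
$$\|\beta-\beta'\|+\|q-q'\|_{L_1}+|v(\vartheta)-v(\vartheta')| .$$
Let $(\vartheta_k)$ be a dense sequence. For each $N$ there is a $\delta_N\in\mathcal D$ with
\begin{equation}\label{finite}
\cR_M(\vartheta_k;\delta_N)<v(\vartheta_k)+\gamma+1/N,\qquad k\le N .
\end{equation}
Indeed, the risk is convex in $\delta$. If (\ref{finite}) had no solution, a separating hyperplane in $\R^N$ would give a prior with $V_M(\pi)-\EE_\pi v\ge\gamma+1/N$.

The loss bounds both $\|w\|$ and the bias term. Therefore
$$A_k:=\sup_N\EE_{\vartheta_k}\frac{\|\delta_N\|^2}{1+\|X\|^2}<\infty\qquad\text{for every }k.$$
So $(\delta_N)$ is bounded in $L_2(\mu)$, where
$$d\mu:=\sum_k2^{-k}(1+A_k)^{-1}(1+\|X\|^2)^{-1}\,d\PP_{\vartheta_k}.$$
By Mazur's lemma, there are convex combinations of $\delta_N,\delta_{N+1},\dots$ that converge in $L_2(\mu)$ as $N\to\infty$. Along a subsequence they converge $\mu$-almost everywhere to a rule $\delta$. Convexity and Fatou's lemma give $\cR_M(\vartheta_k;\delta)\le v(\vartheta_k)+\gamma$ for all $k$.

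For general $\vartheta$, take a sequence of $\vartheta_k$'s converging to it whose design densities also converge almost everywhere. Then apply Fatou's lemma once more. \qed

{\bf Proof of Theorem \ref{main}.}

(i)$\Rightarrow$(ii). Choose $\rho\to0$ so slowly that $\sup_\vartheta B_\vartheta(T)/\rho\to0$. Apply Proposition \ref{inequality}, and use that $v$ is bounded and $v(\rho\vartheta)\le v(\vartheta)$.

(ii)$\Rightarrow$(iii). Choose $M=M_n\to\infty$ so slowly that the number $\gamma$ in Lemma \ref{minimax} is at most $o(1)$. Let $(w,c)$ be the rule from that lemma. As in Lemma \ref{bayes} we may assume $w=X\tilde\Theta/\sqrt n$. Put $d:=a-\hat\Sigma\tilde\Theta$. Where $d=0$ we may also assume $c=0$, since this does not increase the loss.

Take $\rho=M^{-1/4}$ and evaluate the rule at $(X,Y_I)$. Choose $\hat\beta$ with $d^T\hat\beta=c/(\rho\sqrt n)$. Then $\sqrt n\,\hat b=c/\rho+w^TY_{II}$, and therefore
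$$\sqrt n(\hat b-a^T\beta)=w^T\epsilon_{II}+\rho^{-1}\bigl(c+w^TX\rho\beta-\sqrt n\,a^T\rho\beta\bigr).$$
The pair $(X,Y_I)$ has law $\PP_{\rho\vartheta}$, and the risk at $\rho\vartheta$ is at most $v(\vartheta)+o(1)$. So the last term has second moment ${\mathcal O}(1/(M\rho^2))=o(1)$. For the same reason $\EE\,\tilde\Theta^T\hat\Sigma\tilde\Theta=\EE\|w\|^2\le v(\vartheta)+o(1)$.

(iii)$\Rightarrow$(i). The leading term is centred given $X$, and $n$ times its second moment is $\EE\,\tilde\Theta^T\hat\Sigma\tilde\Theta/(1-\rho^2)$. Take $T=\EE[\hat b|X,Y]$.

(i)$\Rightarrow$(iv). Take $\rho$ as in the first step, and use the estimator $G(Y)/\sqrt n$ from (\ref{G}). Write $F_1(z)=g^Tz$ in (\ref{mehler}). Then $\EE\|g\|^2\le S^2_{\rho\vartheta}(T)$, and
\begin{align*}
\EE\bigl(G(Y)-\sqrt n\,a^T\beta-g^T\epsilon\bigr)^2&\le\rho^{-2}B^2_{\rho\vartheta}(T)+\rho^2S^2_{\rho\vartheta}(T),\\
\EE\|\nabla G(Y)-g\|^2&=\EE\sum_{k\ge2}k\rho^{2k-2}f_k\le2\rho^2S^2_{\rho\vartheta}(T).
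\end{align*}
Both bounds tend to zero uniformly.

(iv)$\Rightarrow$(i) is immediate. \qed

{\bf Proof of Remark \ref{lfp}.} Rules in $\mathcal D$ have risks that are continuous in $\beta$. So $V_M$ is upper semicontinuous on the weakly compact set of Borel priors, and has a maximizer $\pi$. The rule of Lemma \ref{minimax} has risk at most $V_M(\pi)$ everywhere, and is therefore Bayes for $\pi$. The loss is strictly convex in $(w,c)$, and all $\PP_\vartheta$ have the same null sets. So this rule coincides almost surely with the rule of Lemma \ref{bayes}. \qed

{\bf Proof of Proposition \ref{normal}.} We first construct $T_0$ for a fixed design. For large $n$ and some $C$, we have $\PP_\beta(\sqrt n|T-a^T\beta|>C)\le1/4$ for all $\beta\in\cB$. For each $m\ge1$, sufficiency allows us to generate from $Y$ a set of $m$ independent $\cN(X\beta/\sqrt m,I_n)$ vectors. Let $T_m$ be $\sqrt m$ times a median of the $m$ resulting values of $T$.

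By Hoeffding's inequality, the interval $I_m:=T_m\pm C\sqrt{m/n}$ misses $a^T\beta$ with probability at most $e^{-m/8}$. Let $T_0$ be the midpoint of the first non-empty intersection $\bigcap_{l\ge m}I_l$. Then
$$\PP_\beta\bigl(\sqrt n|T_0-a^T\beta|>2C\sqrt m\bigr)\le\sum_{l\ge m}e^{-l/8},$$
which gives the required fourth moment.

Now consider either case. Put $U:=\sqrt n(T-a^T\beta)$ and $U_0:=\sqrt n(T_0-a^T\beta)$, and define $T':=T_0+\clip_L(U-U_0)/\sqrt n$. This is a statistic, and
$$\bigl|\sqrt n(T'-a^T\beta)-\clip_L(U)\bigr|\le|U_0|\,1\{|U|+|U_0|>L\}.$$
Since $U$ is uniformly tight, the right side tends to zero in $L_2$, uniformly, whenever $L=L_n\to\infty$.

Let $\delta_n\to0$ be the supremum over $\vartheta$ of the expected bounded Lipschitz distance. For $L\ge1$,
$$\EE\bigl(\EE[\clip_L(U)|X]\bigr)^2\le CL^2\delta_n,\qquad\EE\,\clip_L(U)^2\le v(\vartheta)+CL^2\delta_n .$$
So $T'$ attains $v$ if $L\to\infty$ and $L^2\delta_n\to0$. \qed

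\subsection{Proofs for Section \ref{known.section}}\label{proofs.known}

{\bf Proof of Proposition \ref{random}.} Let $U:=h^T\Sigma h'$ and $m_k:=\EE h^{\otimes k}$. Since $\EE U^k=\langle m_k,\Sigma^{\otimes k}m_k\rangle$, we have $0\le\EE U^k\le\Lambda^k\EE(h^Th')^k$. Hence $\EE\exp(|U|/(A\Lambda))\le2A$. The operator norm of $\EE hh^T$ is at most $(\EE(h^Th')^2)^{1/2}={\mathcal O}(1)$.

Conditioning $h$ on an event of probability tending to one therefore changes $u$ by $o(1)$, and keeps these moments bounded. So we may assume that surely $\pm h/(A\sqrt n)\in\cB$ and $|h^T\Sigma h-\ell|=o(\sqrt n)$.

Fix a small $t>0$. Let $P_\pm$ be the law of the data when $\beta=\pm th/\sqrt n$, averaged over $h$. Put $\tau^2:=1+t^2\ell/n$. Let $\tilde P_\pm$ be the same mixtures, with the noise variance changed to
$$\tau^2-t^2h^T\Sigma h/n=1+o(n^{-1/2}).$$
The total variation distance between $P_\pm$ and $\tilde P_\pm$ tends to zero.

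Let $P_0$ be the law under which $Y\sim\cN(0,\tau^2I_n)$ is independent of $X$, and let $L_\pm:=d\tilde P_\pm/dP_0$. Every component of $\tilde P_\pm$ has the same marginals for $X$ and for $Y$ as $P_0$. By Mehler's formula, the likelihood ratios of one row under $\beta$ and $\beta'$ thus have inner product $\sum_{k\ge0}(\beta^T\Sigma\beta'/\tau^2)^k$. With $z:=t^2U/\tau^2$ and $f(z):=(1-z/n)^{-n}$, it follows that
$$\EE_0L_+^2=\EE_0L_-^2=\EE f(z),\qquad\EE_0L_+L_-=\EE f(-z).$$
For large $n$ we have $|z|\le n/2$, and so $|f(z)-1-z|\le4z^2e^{2|z|}$. Also $\EE U=u^T\Sigma u$. For $t$ small enough we conclude that
$$\EE_0(L_+-L_-)^2\le4t^2u^T\Sigma u+Ct^4,\qquad\EE_0(L_++L_--2)^2\le Ct^4 .$$

Let $D(P,P'):=\int(dP-dP')^2/(dP+dP')$. For $x,y>0$,
$$\frac{(x-y)^2}{x+y}\le\frac{(x-y)^2}2+\frac{|x-y|\,|x+y-2|}2 .$$
Hence $D(\tilde P_+,\tilde P_-)\le2t^2u^T\Sigma u+Ct^3$. The function $(x-y)^2/(x+y)$ has partial derivatives bounded by $3$. So the same bound holds for $D(P_+,P_-)$, up to $o(1)$.

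Let $V:=\sup_\beta n\,\var_\beta(T)$, which we may assume to be bounded. By Cauchy--Schwarz,
$$n(\EE_+T-\EE_-T)^2\le D(P_+,P_-)\,n(\EE_+T^2+\EE_-T^2).$$
Here $\sqrt n\,\EE_\pm T=\pm ta^Tu+o(1)$ and $n\,\EE_\pm T^2\le V+Ct^2+o(1)$. This gives
$$(a^Tu)^2\le V\,u^T\Sigma u+Ct+o(1).$$
Let $n\to\infty$ and then $t\to0$, and use $2\sqrt{V\,u^T\Sigma u}\le V+u^T\Sigma u$. \qed

We record some properties of the maximizer $u$ and of $d=a-\Sigma u$, valid for any compact convex $K$ containing $0$:
\begin{equation}\label{projection}
u^T\Sigma u\le W(\Sigma,MK)\le\Lambda,\qquad\|u\|,\|d\|\le\Lambda,\qquad\max_{\xi\in K}d^T\xi\le\frac{\Lambda}{4M}.
\end{equation}
Indeed, optimality gives $Md^T\xi\le d^Tu$ for all $\xi\in K$. In particular $d^Tu\ge0$. Moreover $d^Tu=a^Tu-u^T\Sigma u\le a^T\Theta a/4$, and
$$W(\Sigma,MK)=u^T\Sigma u+2d^Tu=a^T\Theta a-d^T\Theta d .$$

{\bf Proof of Theorem \ref{known}.}
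a) Up to an arbitrarily small error, $u=M\,\EE\xi$ for a finitely supported random vector $\xi$ in $\sqrt n\,\cB\cap[-1,1]^p$. Replace $\xi_j$ by $|\xi_j|\,\EE\xi_j/\EE|\xi_j|$, with $0/0=0$. This keeps the mean, keeps $\xi$ in the set, and gives each coordinate a constant sign.

Let $\zeta_1,\dots,\zeta_p$ be independent. With probability $1/2$ let $\zeta_j$ be distributed as $\xi_j$, and otherwise let $\zeta_j=0$. We check the three conditions of Proposition \ref{random} for $h:=2M\zeta$, which has mean $u$.

First, $\sum_j\phi_j(|\zeta_j|)$ has mean at most $1/2$ and variance at most $\max_j\phi_j(1)\to0$. So $\PP(\pm\zeta/\sqrt n\in\cB)\to1$.

Second, $\zeta_j\zeta_j'\in[0,1]$ for an independent copy $\zeta'$. Therefore
$$\EE\exp(\zeta^T\zeta')\le\prod_j\bigl(1+2(\EE\zeta_j)^2\bigr)\le\exp\bigl(\|u\|^2/(2M^2)\bigr)={\mathcal O}(1).$$

Third, $\EE\zeta^T\Sigma\zeta\le\Lambda\EE\|\xi\|^2=o(n)$. With $z:=\zeta-\EE\zeta$, independence and $|z_j|\le1$ give
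$$\var(\zeta^T\Sigma\zeta)\le8\|\Sigma\EE\zeta\|^2+4\sum_{j,k}\Sigma_{j,k}^2\EE z_j^2\le C(1+\EE\|\xi\|^2)=o(n).$$

b) Put $h:=\sqrt n(\beta-\hat\beta^{(1)})$ and $e:=h^T\Sigma h/n$, so that $\EE e\to0$ uniformly. Let $t=\sqrt M$ and $\hat\Sigma^{(2)}:=2X^{(2)T}X^{(2)}/n$. Then
$$\sqrt n(\hat b^{(2)}-a^T\beta)=2u^TX^{(2)T}\epsilon^{(2)}/\sqrt n+u^T(\hat\Sigma^{(2)}-\Sigma)h+d^T(\eta_t(Z)-h).$$
Given the first half, the middle term is centred and has variance at most $4e\,u^T\Sigma u$.

For the last term, condition on the first half and on $R:=Y^{(2)}-X^{(2)}\hat\beta^{(1)}$. Regressing the rows of $X^{(2)}$ on the entries of $R$ shows that $Z$ is Gaussian, with mean $\lambda h$ and covariance at most $\sigma^2I$, where
$$\lambda:=\frac{2\|R\|^2}{n(1+e)},\qquad\sigma^2:=2\Lambda\lambda(1+e).$$
The variable $n\lambda/2$ is $\chi^2_{n/2}$ and independent of the first half. Hence $\EE((\lambda-1)d^Th)^2\le C\,\EE e$.

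We now use Lemma \ref{threshold} and its notation $N_1,N_2$. For $b\in\cB$, the vector with entries ${\rm sign}(d_j)\min(\sqrt n|b_j|,1)$ lies in $K$. Both $\beta$ and $\hat\beta^{(1)}$ are in $\cB$, so (\ref{projection}) gives $N_1(h)\le\Lambda/(2M)$. Also $N_2(\lambda h)\le N_1(\lambda h)\le(1+\lambda)N_1(h)$. The conditional second moment of $d^T(\eta_t(Z)-\lambda h)$ is thus at most
$$C(1+\lambda)^2\,\frac{t^2+\sigma^2}{M^2}+C\sigma^2\min\Bigl\{1,\frac{1+\sigma^2}{t^2}\Bigr\}.$$
The second term is at most $C(1+\lambda)^2/t^2$ if $e\le1$, and at most $C\lambda e$ otherwise. So the display has expectation at most $C(1/M+\EE e)\to0$. Averaging over the two halves proves the expansion.

The leading term $u^TX^T\epsilon/n$ is centred given $X$. The formula for $V^*$ follows from a), and from b) with $M_n\to\infty$ slowly. \qed

{\bf Proof for Example \ref{lr.ex}.} Here $\phi_j(x)=x^r/\bar s$ for $x>0$, and $\bar s\to\infty$. We have
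$$\{\|\xi\|_\infty\le1,\ \|\xi\|_1\le\lfloor\bar s\rfloor\}\subset K\subset\{\|\xi\|_\infty\le1,\ \|\xi\|_1\le\bar s\},$$
because the extreme points of the left-hand set have entries $0,\pm1$. In particular $\|\xi\|^2\le\bar s=o(n)$ on $K$. By (\ref{projection}) the maximizer in (\ref{WM}) has entries at most $\Lambda$ in absolute value. Hence
$$W(\Sigma,MK)\le W_M(\Sigma)\le W(\Sigma,(2M+\Lambda)K).$$
To get (\ref{closed}), write $u=u_1(1,-\gamma^T)^T$ and maximize over $u_1$. At the optimum $1/(2\Lambda)\le u_1\le\Lambda$, so the two constraints differ only by a change of $M$.

It remains to find an initial estimator. Choose an integer $k$ with $k/s\to\infty$ and $k\log p=o(n)$. Let $\beta^k$ keep the $k$ largest entries of $\beta$. Then $\beta^k=\beta$ if $r=0$, and $\|\beta-\beta^k\|^2\le(s/k)^{(2-r)/r}$ if $r>0$.

Let $\tilde\beta$ be the least squares estimator over $k$-sparse vectors. We use the first half of the data and drop the superscripts. Let $\Pi_J$ be the projection on the columns indexed by $J$. The basic inequality gives
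$$\nu_{2k}\|\tilde\beta-\beta^k\|\le2\max_{|J|\le2k}\|\Pi_J\epsilon\|+2\|X(\beta-\beta^k)\|,$$
with $\nu_{2k}$ as in Lemma \ref{matrices}. By a union bound, the maximum has fourth moment at most $C(k\log p)^2$. Cauchy--Schwarz and Lemma \ref{matrices} b) now give
$$\EE\|\tilde\beta-\beta\|^2\le C\bigl(k\log p/n+\|\beta-\beta^k\|^2\bigr)\to0 .$$
Moving to a nearest point of $\cB$ at most doubles the error. \qed

{\bf Proof for Example \ref{rank.ex}.} Let $a=\sum_j\sigma_jx_jy_j^T$ be the singular value decomposition, so that $\sum_j\sigma_j^2=1$. With independent random signs $\varepsilon_j$, put
$$h:=\Bigl(\sum_j\varepsilon_j\sqrt{\sigma_j}\,x_j\Bigr)\Bigl(\sum_j\varepsilon_j\sqrt{\sigma_j}\,y_j\Bigr)^T .$$
This matrix has rank one and mean $a$. Its squared norm is the constant $(\sum_j\sigma_j)^2\le p_1=o(n)$. The inner product with an independent copy is $(\sum_j\varepsilon_j\varepsilon_j'\sigma_j)^2$, and so $\EE\exp(\langle h,h'\rangle/4)\le\sqrt2$. Proposition \ref{random} gives $V^*\ge1$.

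For the converse, use the proof of Theorem \ref{known} b) with $u=a$ and $d=0$. When $k(p_1+p_2)=o(n)$, rank-$k$ matrices can be estimated uniformly consistently (\cite{CP11}). After projection on the bounded set $\cB$, the convergence also holds in $L_2$. \qed

\subsection{Proofs for Section \ref{unknown.section}}

{\bf Proof of Lemma \ref{oracle}.} The function $\bar V_M$ is a supremum of continuous functions, and hence measurable. Given $X=x$, the law of $\beta$ under $\pi$ is a finitely supported prior on $\cB$, and $Y$ follows the model with fixed design $x$. This gives the first claim. The second follows from Lemma \ref{bayes}, since independent randomization cannot reduce a Bayes risk. \qed

{\bf Proof of Theorem \ref{unknown}.} For necessity, apply Theorem \ref{known} a) and Example \ref{lr.ex} along an arbitrary sequence of matrices $\Sigma$.

For sufficiency we show that, for fixed $M,M'\ge1$ and uniformly in $\Sigma$,
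\begin{equation}\label{goal}
\EE\,\bar V_M(X)\le W_{M'}(\Sigma)+CM/M'+o(1),
\end{equation}
where $C$ depends only on $\Lambda$ and $r$. Lemma \ref{oracle} then gives (ii) of Theorem \ref{main}, on letting $M'\to\infty$.

{\em Step 1: a typical design.} Put $L:=\log p$ and $\omega^2:=\bar sL^{1-r/2}$. The assumptions give $L\le\omega^2=o(\sqrt n)$. Let $u$ be the maximizer in $W_{M'}(\Sigma)$, and let $d=a-\Sigma u$. By (\ref{projection}), $\|d\|_\infty\le\Lambda/(4M'\bar s)$ and $\|d\|\le\Lambda$. Define
$$J:=\{j:\ |d_j|>\sqrt{L/n}\},\qquad k:=\lceil\omega^2/L\rceil,\qquad H:=\hat\Sigma-\Sigma .$$
Then $|J|\le\Lambda^2n/L$ and $kL=o(n/L)$. A subscript $J$ means that the entries outside $J$ are set to zero. Let $\mathcal E$ be the event that
\begin{align}
|x^THy|&\le C\sqrt{L/n}&&\text{for all }x,y\in\{u,\Theta d_J,{\rm e}_1,\dots,{\rm e}_p\},\label{E1}\\
\|(\Theta Hy)_J\|&\le CL^{-1/2}\|y\|&&\text{for all $y$ that are $k$-sparse or in ${\rm span}\{\Theta{\rm e}_j\}_{j\in J}$.}\label{E2}
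\end{align}
Apply Lemma \ref{matrices} a) with a union bound, over the pairs in (\ref{E1}) and over the at most $p^k$ supports in (\ref{E2}). This gives $\PP(\mathcal E^c)\le n^{-A}$ for any fixed $A$, if $C$ is large enough. In Steps 2 and 3 we fix $X\in\mathcal E$. All bounds there are uniform in $\beta\in\cB$.

{\em Step 2: an initial estimator.} Let $Y_\pm:=Y\pm\xi$ with an independent $\xi\sim\cN(0,I_n)$. These two vectors are independent, and each has noise variance $2$. Let $\hat\beta$ be the least squares estimator over $\cB$ based on $Y_+$. Put $h:=\sqrt n(\beta-\hat\beta)$ and $\varrho:=1+\|h\|/\omega$. Since $\|h\|_r^r\le2\bar s$, inequality (\ref{holder}) gives
\begin{equation}\label{l1}
\|h\|_1\le2\omega^2L^{-1/2}\varrho .
\end{equation}
Let $\Xi:=\|X^T(Y_+-X\beta)\|_\infty/\sqrt{nL}$. It has bounded moments of every order, because the diagonal of $\hat\Sigma$ is bounded. The basic inequality $h^T\hat\Sigma h\le2\sqrt L\,\Xi\|h\|_1$, combined with (\ref{E1}) and (\ref{l1}), yields
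$$(\varrho-1)^2/\Lambda\le4\Xi\varrho+C\omega^2(nL)^{-1/2}\varrho^2 .$$
Hence $\varrho\le C(1+\Xi)$ for large $n$, and $\EE\varrho^4\le C$.

Put $\zeta:=(\Theta Hh)_J$. Order the entries of $h$ by size and cut them into blocks of length $k$. The Euclidean norms of the blocks sum to at most $\|h\|+\|h\|_1/\sqrt k\le3\omega\varrho$. So (\ref{E2}) gives $\|\zeta\|^2\le C\omega^2\varrho^2/L\le C\bar s\varrho^2$. Consequently
\begin{equation}\label{small}
\sum_j|d_j|\zeta_j^2\le C\varrho^2/M',\qquad N_1(h)\le\|d\|_\infty\|h\|_r^r\le C/M' .
\end{equation}
Moreover, by (\ref{E1}), (\ref{l1}) and the definition of $J$,
\begin{equation}\label{negligible}
|u^THh|+|d_{J^c}^Th|+|d_J^T\zeta|\le C\sqrt{L/n}\,\|h\|_1\le C\omega^2n^{-1/2}\varrho=o(1)\varrho .
\end{equation}

{\em Step 3: a rule that uses $\Sigma$.} Given $Y_+$, the coordinates in $J$ of $\Theta X^T(Y_--X\hat\beta)/\sqrt n$ are Gaussian with means $h_j+\zeta_j$. By (\ref{E2}) their covariance matrix is at most $\sigma^2I$, for a constant $\sigma\ge1$. Adding independent Gaussian noise, we obtain independent $Z_j\sim\cN(h_j+\zeta_j,\sigma^2)$ for $j\in J$. With $t=\sqrt{M'}$, take
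$$w:=Xu/\sqrt n,\qquad c:=\sqrt n(a-\hat\Sigma u)^T\hat\beta+\sum_{j\in J}d_j\eta_t(Z_j).$$
By (\ref{projection}) and (\ref{E1}), $\|w\|^2\le W_{M'}(\Sigma)+o(1)$. The bias term of the rule is
$$c+w^TX\beta-\sqrt n\,a^T\beta=\sum_{j\in J}d_j(\eta_t(Z_j)-h_j)-d_{J^c}^Th+u^THh .$$
The last two terms are covered by (\ref{negligible}).

Let $\psi(x)$ be the expectation of $\clip_t$ under $\cN(x,\sigma^2)$. Then $\psi(0)=0$, $|\psi|\le t$, $0\le\psi'\le1$ and $|\psi''|\le1$. Hence
$$|\psi(h_j+\zeta_j)-\psi'(0)\zeta_j|\le2t\min(|h_j|,1)+\zeta_j^2 .$$
Given $Y_+$, the sum over $J$ has mean $d_J^T\zeta-\sum_{j\in J}d_j\psi(h_j+\zeta_j)$. In absolute value this is at most
$$|d_J^T\zeta|+2tN_1(h)+\sum_j|d_j|\zeta_j^2 .$$
By Lemma \ref{threshold}, its variance is at most $C(t^{-2}+N_2(h_J+\zeta)^2)$, where
$$N_2(h_J+\zeta)\le2N_1(h)+2\sum_j|d_j|\zeta_j^2 .$$
With (\ref{small}) and (\ref{negligible}), the bias term has second moment at most $C/M'+o(1)$. By Lemma \ref{oracle}, on $\mathcal E$,
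$$\bar V_M(X)\le W_{M'}(\Sigma)+CM/M'+o(1).$$

{\em Step 4: the exceptional designs.} If $r>0$, then $\|\beta\|\le n^{1/r}$ on $\cB$, and the zero rule gives $\bar V_M(X)\le Mn^{1+2/r}$. If $r=0$, take $w=0$, and let $c/\sqrt n$ be the least squares estimator of $a^T\beta$ over $\cB$. This gives $\bar V_M(X)\le4Mn^2/\nu_{2s}^2$, and so $\EE\bar V_M(X)^2\le CM^2n^2$ by Lemma \ref{matrices} b). In both cases $\EE\,\bar V_M(X)1_{\mathcal E^c}\to0$ if $A$ is large enough. This proves (\ref{goal}). \qed

\section{Probability inequalities}\label{prob.section}

\begin{lemma}\label{threshold}
Let $Z\sim\cN(\mu,\Psi)$ with $\Psi\preceq\sigma^2I$, and let $t\ge1$. For a given vector $d$, put $N_q(\mu):=\sum_j|d_j|\min(|\mu_j|^q,1)$. Then
\begin{align*}
|\EE\,d^T\eta_t(Z)-d^T\mu|&\le tN_1(\mu),\\
\var\bigl(d^T\eta_t(Z)\bigr)&\le\sigma^2\Bigl(\|d\|^2\min\Bigl\{1,\frac{1+\sigma^2}{t^2}\Bigr\}+N_2(\mu)^2\Bigr).
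\end{align*}
\end{lemma}

{\bf Proof.} As a function of $\mu_j$, the expectation $\EE\,\clip_t(Z_j)$ is odd, $1$-Lipschitz and bounded by $t$. This gives the first bound.

By the Gaussian Poincar\'e inequality, the variance is at most $\sigma^2\sum_jd_j^2\,\PP(|Z_j|>t)$. For $|\mu_j|\le1$ apply Markov's inequality to $Z_j^2$. The remaining $d_j^2$ sum to at most $N_2(\mu)^2$. \qed

\begin{lemma}\label{matrices}
Let $X$ have $m$ i.i.d.\ $\cN(0,\Sigma)$ rows in $\R^p$, $p\ge2$, where the eigenvalues of $\Sigma$ lie in $[1/\Lambda,\Lambda]$. The constant $C$ below depends only on $\Lambda$.

a) Let $E$ be a subspace of dimension $q$, and let $z>0$. With probability at least $1-2e^{-z}$, for all unit vectors $x,y\in E$,
$$|x^T(X^TX/m-\Sigma)y|\le C\Bigl(\sqrt{\frac{q+z}m}+\frac{q+z}m\Bigr).$$

b) Let $\nu_q:=\min\{\|Xb\|:\ \|b\|=1,\ \|b\|_0^0\le q\}$. If $q\ge2$ and $q\log p=o(m)$, then $\EE\nu_q^{-4}\le C/m^2$ for large $m$.
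\end{lemma}

{\bf Proof.} Part a) follows from Theorem 4.6.1 in \cite{V18}.

For b) we use Proposition A.3 in \cite{HMT11}. It implies that, for $2\le q\le m/2$ and $x\ge1$, the smallest singular value of a standard Gaussian $m\times q$ matrix is below $\sqrt m/(2ex)$ with probability at most $x^{-m/2}$. Take a union bound over at most $p^q=e^{o(m)}$ supports. For $x\ge e$ and large $m$ this gives
$$\PP\bigl(\nu_q\le\sqrt{m/\Lambda}/(2ex)\bigr)\le x^{-m/4}.$$
Integrating over $x$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem[Armstrong et al.(2020)]{AKK20} T.~B. Armstrong, M.~Koles\'ar and S.~Kwon. Bias-aware inference in regularized regression models. arXiv:2012.14823, 2020.
\bibitem[Bellec and Zhang(2022)]{BZ22} P.~C. Bellec and C.-H. Zhang. De-biasing the Lasso with degrees-of-freedom adjustment. {\em Bernoulli}, 28, 2022.
\bibitem[Cai and Guo(2017)]{CG17} T.~T. Cai and Z.~Guo. Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. {\em Ann. Statist.}, 45, 2017.
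\bibitem[Cai and Low(2004)]{CL04} T.~T. Cai and M.~G. Low. Minimax estimation of linear functionals over nonconvex parameter spaces. {\em Ann. Statist.}, 32, 2004.
\bibitem[Cand\`es and Plan(2011)]{CP11} E.~J. Cand\`es and Y.~Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. {\em IEEE Trans. Inform. Theory}, 57, 2011.
\bibitem[Chen et al.(2025)]{CFL25} Q.~Chen, Z.~Fang and R.~Liu. Debiased inference via posterior corrections for high-dimensional regression. arXiv:2512.09257, 2025.
\bibitem[Collier et al.(2017)]{CCT17} O.~Collier, L.~Comminges and A.~B. Tsybakov. Minimax estimation of linear and quadratic functionals on sparsity classes. {\em Ann. Statist.}, 45, 2017.
\bibitem[Donoho(1994)]{D94} D.~L. Donoho. Statistical estimation and optimal recovery. {\em Ann. Statist.}, 22, 1994.
\bibitem[Donoho and Liu(1991)]{DL91} D.~L. Donoho and R.~C. Liu. Geometrizing rates of convergence, II. {\em Ann. Statist.}, 19, 1991.
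\bibitem[Halko et al.(2011)]{HMT11} N.~Halko, P.-G. Martinsson and J.~A. Tropp. Finding structure with randomness. {\em SIAM Review}, 53, 2011.
\bibitem[Jankov\'a and van de Geer(2018)]{JvdG18} J.~Jankov\'a and S.~van de Geer. Semiparametric efficiency bounds for high-dimensional models. {\em Ann. Statist.}, 46, 2018.
\bibitem[Javanmard and Montanari(2014)]{JM14} A.~Javanmard and A.~Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. {\em J. Mach. Learn. Res.}, 15, 2014.
\bibitem[Javanmard and Montanari(2018)]{JM18} A.~Javanmard and A.~Montanari. Debiasing the Lasso: optimal sample size for Gaussian designs. {\em Ann. Statist.}, 46, 2018.
\bibitem[Kiefer(1952)]{K52} J.~Kiefer. On minimum variance estimators. {\em Ann. Math. Statist.}, 23, 1952.
\bibitem[Klaassen(1987)]{Kl87} C.~A.~J. Klaassen. Consistent estimation of the influence function of locally asymptotically linear estimators. {\em Ann. Statist.}, 15, 1987.
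\bibitem[Nemirovski(2000)]{N00} A.~Nemirovski. Topics in non-parametric statistics. {\em Lecture Notes in Mathematics} 1738. Springer, 2000.
\bibitem[Polyanskiy and Wu(2019)]{PW19} Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.
\bibitem[van de Geer(2019)]{vdG19} S.~van de Geer. On the asymptotic variance of the debiased Lasso. {\em Electron. J. Stat.}, 13, 2019. arXiv:1708.07986; numbering as in the version of August 2018.
\bibitem[van de Geer et al.(2014)]{vdGBRD14} S.~van de Geer, P.~B\"uhlmann, Y.~Ritov and R.~Dezeure. On asymptotically optimal confidence regions and tests for high-dimensional models. {\em Ann. Statist.}, 42, 2014.
\bibitem[Vershynin(2018)]{V18} R.~Vershynin. {\em High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[Xie and Huang(2025)]{XH25} J.~Xie and D.~Huang. Minimax and adaptive estimation of general linear functionals under sparsity. arXiv:2509.25595, 2025.
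\bibitem[Xie and Huang(2026)]{XH26} J.~Xie and D.~Huang. Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360, 2026.
\bibitem[Zhang and Zhang(2014)]{ZZ14} C.-H. Zhang and S.~S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. {\em J. R. Stat. Soc. Ser. B}, 76, 2014.
\end{thebibliography}

\end{document}
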